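\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Convergent quantum cluster expansion for multimode $\chi^{(2)}$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Gaussian correlations become important as the photon-photon coupling in integrated resonators grows towards the loss rate. The quantum cluster expansion follows them in $m$ modes with $O(m^M)$ equations at order $M$, but it has no error bound. Here we prove that the same hierarchy converges when the cumulant factorization is replaced by a linear closure built on the Manley--Rowe invariant. For every coupling strength, pump and number of modes, the error is at most $Ce^{-c\sqrt M}$ uniformly in time, including at and above the oscillation threshold. For resonator arrays with only single-photon loss and any given $s>0$, local moments follow to accuracy $\Delta$ from $O(\Delta^{-s})$ equations, independently of the array size and the evolution time. This holds for arbitrary hopping when the mean field is stable and the product of coupling and pump is small, and for arbitrary coupling and pump when the hopping is small.
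\end{abstract}
\maketitle

\section{Introduction}

Nonlinear resonators are usually described by the mean-field approximation (MFA), with Gaussian fluctuations added to it. This description relies on a small ratio of the photon-photon coupling $g$ to the loss rate $\kappa$. The ratio has reached the percent level in lithium niobate microrings~\cite{lu}, and higher correlations must be kept as it grows. Fock-space truncation (FST) keeps them and has rigorous error estimates~\cite{robin}, but its cost is exponential in the number of modes $m$.

Huang \emph{et al.}~\cite{huang} addressed this problem with the quantum cluster expansion (QCE), which evolves the $O(m^M)$ moments of order at most $M$ and discards higher cumulants. They found numerical agreement with FST for second-harmonic generation (SHG) and optical parametric oscillation (OPO), and proposed the method for $g/\kappa\lesssim1$. To our knowledge its error has never been bounded. Cumulant closures can deteriorate as the order increases~\cite{fowler,kerber}, and no general convergence criterion is known~\cite{kerber}. A recent diagrammatic expansion also has polynomial cost at fixed order, but its series is only asymptotic for a Kerr cavity~\cite{ehlers}.

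The closest rigorous results for many modes need ingredients that optical resonators lack. The sampling algorithm of Ref.~\cite{gonzalez} requires incoherent gain, as well as loss, stronger than the hopping. The steady-state algorithm of Ref.~\cite{kuo} requires incoherent pumping and an inverse-polynomially small nonlinearity. The locality bounds of Ref.~\cite{lemm} require loss of three or more photons at a time and concern finite times.

In this work we keep the variables of the QCE and change its closure. Theorem~\ref{t1} shows that the new equations converge to the exact dynamics for all parameters, uniformly in time. Theorem~\ref{t2} shows that for arrays, in two regimes whose extent does not shrink with the array, the number of equations needed does not depend on $m$ at all.

Several ingredients have precedents. The closure is a quantum version of Grad's Hermite closure~\cite{grad}. It uses ordered products~\cite{cahill} known to diagonalize thermal damping~\cite{cipriani}. For classical noisy systems, Bravyi \emph{et al.}~\cite{bravyi} controlled Hermite truncations by using the fact that a conservative drift is anti-Hermitian, and we use the same mechanism. We also use exponential weights in the manner of Combes and Thomas~\cite{combes}, and moment bounds of the type in Ref.~\cite{gondolf}. The additional difficulty here is that the pump and the zero-temperature bath drive every mode away from the reference state, so direct estimates grow exponentially with both time and $m$.

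\section{Principle of the thermal closure}

Consider modes $a_\mu$ with loss rates $\kappa_\mu>0$. Let $q_\mu=1$ in the fundamental band and $q_\mu=2$ in the harmonic band. In the rotating frame,
\begin{equation}
H=H_2+gH_3+\sum_\mu(E_\mu a_\mu^\dagger+E_\mu^*a_\mu),\qquad N=\sum_\mu q_\mu a_\mu^\dagger a_\mu .
\end{equation}
The quadratic part $H_2$ (detunings and hopping) and the cubic part $H_3$ (three-wave mixing) commute with the Manley--Rowe invariant $N$ and are otherwise arbitrary. We take $g>0$. Moments obey $d\langle X\rangle/dt=\langle\cL X\rangle$, where
\begin{equation}
\cL X=i[H,X]+\sum_\mu\kappa_\mu\left(2a_\mu^\dagger Xa_\mu-a_\mu^\dagger a_\mu X-Xa_\mu^\dagger a_\mu\right).\label{me}
\end{equation}

We may first displace $a_\mu\to\alpha_\mu+a_\mu$, where $\alpha$ is either zero or a stationary MFA solution. Equation~\eqref{me} then holds with $H=H_2+gH_3+V$ and $V=V_1+V_2$. The linear part $V_1$ vanishes for an MFA solution, and the quadratic part $V_2$ has coefficients of order $g\alpha$. We call the frame \emph{stable} with margin $\delta>0$ if, on replacing the operators $a_\mu$ by arbitrary complex numbers $y_\mu$,
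\begin{equation}
i[V_2,N](y)\le2(1-\delta)\sum_\mu\kappa_\mu q_\mu|y_\mu|^2 .\label{stable}
\end{equation}
The frame $\alpha=0$ is stable for every $g$ and every pump, since there $V_2=0$.

Introduce a reference state $\sigma\propto e^{-\beta N}$, and write $x_\mu=e^{-\beta q_\mu/2}$ and $\bar n_\mu=x_\mu^2/(1-x_\mu^2)$. The number $\beta$ is a parameter of the method, and the physical bath stays at zero temperature. Our clusters are the products $W=\prod_\mu W_{k_\mu l_\mu}$ of the single-mode polynomials
\begin{equation}
W_{kl}=\sum_{i}(-\bar n)^i\,i!\binom ki\binom li a^{\dagger\,k-i}a^{l-i},
\end{equation}
and the order of $W$ is $\sum_\mu(k_\mu+l_\mu)$. The $M$th-order \emph{thermal closure} has three steps.
\begin{enumerate}
\item Write the equation of motion of every cluster of order at most $M$.
\item Expand its right-hand side in clusters, and set $\langle W\rangle=0$ for those of order $M+1$.
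\item Solve the resulting linear equations with the exact initial values.
\end{enumerate}
For example, $\langle a^\dagger ab\rangle$ is replaced by $\bar n_a\langle b\rangle$ when $M=2$. There are $\binom{2m+M}{M}$ variables, equivalent to those of the QCE. More generally we can keep any finite set $\cI$ of clusters that contains the identity $\one$. If $P$ deletes all other clusters, the prediction for a polynomial $O$ in the span of $\cI$ is
\begin{equation}
\langle O\rangle_\cI(t)=\Tr[\rho(0)f(t)],\qquad f(t)=e^{tP\cL P}O .\label{pred}
\end{equation}
We write $\langle O\rangle_M$ for the closure of order $M$.

To analyze Eq.~\eqref{pred}, represent $X$ by $\xi=\sigma^{1/4}X\sigma^{1/4}$, and let $(X,X')$ and $\|X\|$ be the Hilbert--Schmidt product and norm of the representatives. For each mode, $\ell\xi=a\xi$ and $r\xi=\xi a^\dagger$ define two independent annihilation operators. So do
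\begin{equation}
A=\frac{r-x\ell^\dagger}{\sqrt{1-x^2}},\qquad \bar A=\frac{\ell-xr^\dagger}{\sqrt{1-x^2}} .\label{bog}
\end{equation}
Since $\sigma^{1/4}a\sigma^{-1/4}=x^{-1/2}a$, these act on $X$ as multiples of $[X,a^\dagger]$ and $[a,X]$. They therefore annihilate $\one$ and lower the indices of $W_{kl}$. Also $(\one,W)=\Tr\sigma W=0$ for $W\ne\one$. Hence the normalized clusters are the orthonormal Fock basis of the $A_\mu,\bar A_\mu$, and $P$ is an orthogonal projector. The order is measured by $\Lambda=\sum_\mu\Lambda_\mu$, with $\Lambda_\mu=A_\mu^\dagger A_\mu+\bar A_\mu^\dagger\bar A_\mu$.

Below, $\re$ of a superoperator is its Hermitian part, and inequalities refer to quadratic forms on polynomials. The subscript $\perp$ removes the component along $\one$. The positive constants $C,c$ may change from line to line.

Write $\cL=G+gT$ with $T=i[H_3,\cdot\,]$. The part $G$ is at most quadratic in the operators \eqref{bog} and their adjoints, and it never raises the order. The part $T$ is \emph{anti-Hermitian}, because $H_3$ commutes with $\sigma$. It is odd, cubic, and raises the order by at most one. Thus $T=T_+-T_+^\dagger$, where $T_+$ maps order $n$ to order $n+1$ with norm at most $t_0n^{3/2}$ for some constant $t_0>0$.

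Decompose $V=\sum_{|k|\le2}V^{(k)}$ with $[N,V^{(k)}]=kV^{(k)}$, and define
\begin{equation}
U=-i\sum_k\sinh(\beta k/4)V^{(k)},\qquad \gamma_\mu=\tfrac12\kappa_\mu(1-x_\mu^2),\qquad Y=U-\sum_\mu\gamma_\mu a_\mu^\dagger a_\mu .
\end{equation}
We call $\beta$ \emph{admissible} if the quadratic part of $Y$ is a negative definite function of $y$. Then $Y\le C-cN$. The admissible values form an open set, which contains every $\beta>0$ when $\alpha=0$. In any stable frame it contains all small $\beta$, because $4Y/\beta\to i[V,N]-2\sum_\mu\kappa_\mu q_\mu a_\mu^\dagger a_\mu$ as $\beta\to0$.

\begin{lemma}\label{l1}
Let $\beta$ be admissible, and set
\[
\gamma=\min_\mu\gamma_\mu,\qquad C_0=2\sup Y+\sum_\mu\kappa_\mu x_\mu^2,\qquad \theta=2\operatorname{arsinh}\frac{\gamma}{4gt_0}.
\]
For every nondecreasing function $u=u(\Lambda)$,
\begin{equation}
\re(e^uGe^{-u})\le-\gamma\Lambda+C_0 .\label{gG}
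\end{equation}
If also $u(n+1)-u(n)\le\theta/(2\sqrt n)$ for $n\ge1$, then
\begin{equation}
\re(e^u\cL e^{-u})\le-\tfrac12\gamma\Lambda+C_0 .\label{gL}
\end{equation}
\end{lemma}

\begin{proof}
The contribution of $H_2$ is anti-Hermitian. That of $V$ is $\xi\mapsto i(\tilde V\xi-\xi\tilde V^\dagger)$ with $\tilde V=\sigma^{1/4}V\sigma^{-1/4}$, and its Hermitian part is $U\xi+\xi U$. The loss of one mode acts as $\kappa(2x\ell^\dagger r^\dagger-\ell^\dagger\ell-r^\dagger r)$. Equation~\eqref{bog} gives
\[
(1-x^2)\Lambda_\mu=(1+x^2)(\ell^\dagger\ell+r^\dagger r)-2x(\ell r+\ell^\dagger r^\dagger)+2x^2 .
\]
Eliminating $\ell r+\ell^\dagger r^\dagger$, we obtain
\[
(\re G)\xi=\sum_\mu(\kappa_\mu x_\mu^2-\gamma_\mu\Lambda_\mu)\xi+Y\xi+\xi Y ,
\]
which proves Eq.~\eqref{gG} for $u=0$. Since $G$ never raises the order, the weight multiplies its block between orders $n$ and $n'$ by $e^{-|u(n)-u(n')|}$. Therefore
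\begin{equation}
e^uGe^{-u}=\int_{-\infty}^{\infty}e^{i\nu u}Ge^{-i\nu u}\frac{d\nu}{\pi(1+\nu^2)} .\label{avg}
\end{equation}
This is an average over unitaries that commute with $\Lambda$, so the bound holds for every $u$.

The block of $\re(e^uTe^{-u})$ from order $n$ to $n+1$ is $\sinh[u(n+1)-u(n)]\,T_+$. Its norm is at most $t_0n\sinh(\theta/2)$, by convexity of $\sinh$. Hence $g\re(e^uTe^{-u})\le2gt_0\sinh(\theta/2)\Lambda=\gamma\Lambda/2$.
\end{proof}

Any projector $P$ onto a set of clusters commutes with $\Lambda$, so the closed equations inherit these bounds. We also need two facts about the exact dynamics.

\begin{lemma}\label{l2}
Let $\beta$ be admissible. Every state with $\langle e^{\beta N/2}\rangle<\infty$ evolves with $\sup_t\langle e^{\beta N/2}\rangle<\infty$. Any two such solutions satisfy $\|\rho(t)-\rho'(t)\|_1\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $\kappa_\mu(1-x_\mu)\ge\gamma_\mu$,
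\[
\cL e^{\beta N/2}=2e^{\beta N/4}\Big[U-\sum_\mu\kappa_\mu(1-x_\mu)a_\mu^\dagger a_\mu\Big]e^{\beta N/4}\le C-\gamma e^{\beta N/2}.
\]
Let $\Pi_K$ project onto $N\le K$. The finite-dimensional master equation with Hamiltonian $\Pi_KH\Pi_K$ obeys the same inequality. Its moment $\langle e^{\beta N/2}\rangle$ therefore grows at most by a factor independent of $K$ and $t$. On the range of $\Pi_K$, a larger cutoff adds only terms of $V$ acting on $N\ge K-1$. By Duhamel's formula and trace-norm contraction, the two solutions differ by $O((1+t)Ke^{-\beta K/4})$. The limit $K\to\infty$ is a semigroup of quantum channels with the same moment bound, and its moments obey Eq.~\eqref{me}. The same comparison gives uniqueness among solutions with a locally bounded exponential moment.

The moment bound confines $\rho(t)$ and $\rho'(t)$ to a compact set in trace norm, and their distance is nonincreasing. Suppose that it does not tend to zero. Then a limit point $\Xi\ne0$ of $\rho-\rho'$ keeps its trace norm under the evolution. Being Hermitian and traceless, $\Xi$ has unit eigenvectors $\psi,\chi$ with eigenvalues of opposite sign. Both lie in the domain of $e^{\beta N/4}$, because $e^{\beta N/4}\Xi$ is bounded. For small $\lambda>0$ we have $\Xi=\Xi'+\lambda(|\psi\rangle\langle\psi|-|\chi\rangle\langle\chi|)$ with $\|\Xi\|_1=\|\Xi'\|_1+2\lambda$. The states evolved from $\psi$ and $\chi$ must thus stay at distance $2$, so $\Tr[\rho_\psi(t)\rho_\chi(t)]=0$ for all $t$.

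Now expand the cutoff dynamics in quantum jumps. The no-jump term is dominated by the full state. Its propagator is therefore bounded in the norm $\|e^{\beta'N/4}\cdot\|$ for every admissible $\beta'$, uniformly in $K$ and $t$. Polynomials are bounded from this norm to the one with any smaller $\beta'$. Hence, for a multi-index $k$, a trajectory with the jumps $a^k$ at any times in $[0,t]$ ends in the unnormalized vector $a^k\Pi_K\psi+O(t)$, uniformly in $K$. Keeping only such trajectories and letting $K\to\infty$ gives
\[
0=\Tr[\rho_\psi(t)\rho_\chi(t)]\ge c\,t^{|k|+|l|}\left(|\langle a^k\psi|a^l\chi\rangle|^2-Ct\right)
\]
for small $t$. Thus $\langle\psi|a^{\dagger k}a^l|\chi\rangle=0$ for all $k,l$. The normally ordered series of a displacement operator converges between these vectors, since $\|a^k\psi\|,\|a^k\chi\|\le C^{|k|}\sqrt{k!}$. So $\psi$ is orthogonal to every displacement of $\chi$, which contradicts the irreducibility of the displacement operators.
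\end{proof}

\section{Convergence through the classical-to-quantum transition}

\begin{theorem}\label{t1}
Fix any system of the above form and an admissible $\beta$, for instance $\alpha=0$ and any $\beta>0$. Let $O$ be a polynomial. Let all exponential moments of $N$ be finite in $\rho(0)$, as they are for vacuum, coherent and Fock states.

(a) With $B=\sup_t\Tr[\rho(t)\sigma^{-1/2}]<\infty$, every $M\ge\deg O$ satisfies
\[
|\langle O\rangle(t)-\langle O\rangle_M(t)|\le gt_0B\,\|e^{\theta\sqrt\Lambda}O\|\;te^{C_0t}\,M^{3/2}e^{-\theta\sqrt M}.
\]

(b) There are $M_0$ and $C$ such that, for all $M\ge M_0$,
\[
\sup_{t\ge0}|\langle O\rangle(t)-\langle O\rangle_M(t)|\le CM^{3/2}e^{-\theta\sqrt M}.
\]
\end{theorem}

The degenerate interaction of Ref.~\cite{huang} is the case $H_3=a^{\dagger2}b+a^2b^\dagger$. With $\alpha=0$, the theorem covers its photon numbers and the moments entering $g^{(2)}(0)$ for all $g$ and $E$. This includes the OPO threshold $E_c=\kappa_a\kappa_b/2g$, the self-pulsing region of SHG, and the blockade regime $g\gg\kappa$.

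For bright fields a displaced frame removes the coherent photons from the expansion. For OPO with $\alpha_a=0$, Eq.~\eqref{stable} reads $2g|\alpha_b|\le(1-\delta)\kappa_a$. On resonance this is $E\le(1-\delta)E_c$, so every pump below threshold gives a stable frame. For resonant SHG, $|\alpha_b|=g|\alpha_a|^2/\kappa_b$, and the left side of Eq.~\eqref{stable} is at most $4g|\alpha_b||y_a|^2+4g|\alpha_ay_ay_b|$. That frame is stable when $g^2|\alpha_a|^2<2\kappa_a\kappa_b/5$.

\begin{proof}
\emph{Finite times.} The Cauchy--Schwarz inequality and Lemma~\ref{l2} give
\begin{equation}
|\Tr\rho(t)X|\le B\|X\|,\qquad|\Tr\rho(t)X|\le C\|(\Lambda+1)^{-2}X\| .\label{pair}
\end{equation}
The second bound uses the lemma at a slightly larger $\beta$, and the fact that $\Lambda$ is quadratic in $\ell,r$ and their adjoints. Differentiating $\Tr[\rho(t-t')f(t')]$ with respect to $t'$ yields
\begin{equation}
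\langle O\rangle(t)-\langle O\rangle_\cI(t)=\int_0^t\Tr[\rho(t-t')(1-P)\cL f(t')]\,dt' .\label{duh}
\end{equation}
At order $M$, the residual $(1-P)\cL f$ is $gT_+$ applied to the order-$M$ part of $f$. Therefore
\begin{equation}
|\langle O\rangle-\langle O\rangle_M|\le gt_0BM^{3/2}e^{-\theta\sqrt M}\int_0^t\|e^{\theta\sqrt\Lambda}f_\perp(t')\|\,dt' .\label{err}
\end{equation}
Equation~\eqref{gL} gives $\|e^{\theta\sqrt\Lambda}f(t)\|\le e^{C_0t}\|e^{\theta\sqrt\Lambda}O\|$, which proves (a).

This growth bound holds for every $\cI$. If $\cI$ contains all orders up to $M$, only orders $n\ge M$ of $f$ enter the residual, each with a factor $O(n^{3/2})$. Equation~\eqref{duh} thus also gives, at fixed $t$,
\begin{equation}
\langle O\rangle_\cI(t)\to\langle O\rangle(t)\quad\text{as $\cI$ increases to the set of all clusters.}\label{exhaust}
\end{equation}

\emph{A uniform resolvent bound.} Let $L_M$ be the compression of $\cL$ to orders $1,\dots,M$. Since $\cL\one=0$, we have $f_\perp=e^{tL_M}O_\perp$. We claim that there are $\omega>0$ and $M_0$ with
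\begin{equation}
\|(z-L_M)v\|\ge2\omega\|v\|\qquad(\re z\ge0,\ M\ge M_0).\label{res}
\end{equation}
Otherwise there are $M_n\to\infty$, $\re z_n\ge0$ and unit vectors $v_n$ with $(z_n-L_{M_n})v_n\to0$. By Eq.~\eqref{gL}, $(v_n,\Lambda v_n)$ is bounded. Each order has finite dimension, so a subsequence converges to a unit vector $v\perp\one$. Pairing with a cluster that overlaps $v$ shows that $z_n$ converges to some $z$ with $\re z\ge0$.

Let $\Xi(t)$ be the difference of two exact solutions whose initial photon numbers are bounded, and put $h_n(t)=\Tr[\Xi(t)v_n]$. The vector $(\cL-z_n)v_n$ has three parts. One tends to zero in norm. One is a multiple of $\one$, on which $\Xi$ vanishes. The last has order $M_n+1$ and norm $O(M_n^{3/2})$, so it contributes $O(M_n^{-1/2})$ by Eq.~\eqref{pair}. Thus $\dot h_n-z_nh_n\to0$ uniformly, and the limit obeys $h(t)=e^{zt}h(0)$.

By Lemma~\ref{l2}, $\sigma^{-1/4}\Xi(t)\sigma^{-1/4}$ is bounded in Hilbert--Schmidt norm and its matrix elements tend to zero. Hence $h(t)\to0$, which forces $h(0)=0$. The operators $\Xi(0)$ span all finite traceless Fock matrices, so $v$ is a multiple of $\one$. This contradiction proves Eq.~\eqref{res}.

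\emph{All times.} Equation~\eqref{res} implies $\|(z-L_M)^{-1}\|\le1/\omega$ for $\re z\ge-\omega$. For a fixed polynomial $v\perp\one$,
\[
(z-L_M)^{-1}v=\frac{v+(z-L_M)^{-1}(L_M+2\omega)v}{z+2\omega},
\]
and $\|L_Mv\|$ is bounded in $M$. The same is true for $L_M^\dagger$. Plancherel's theorem on the line $\re z=-\omega$ gives, uniformly in $M$,
\begin{equation}
\int_0^\infty e^{2\omega t}\left(\|e^{tL_M}v\|^2+\|e^{tL_M^\dagger}v\|^2\right)dt\le C_v .\label{planch}
\end{equation}
Let $w(t)=\|e^{\theta\sqrt\Lambda}f_\perp\|^2$. Only finitely many orders have $2C_0-\gamma n>-3\omega$, so Eq.~\eqref{gL} gives $\dot w\le-3\omega w+C\|f_\perp\|^2$. Multiplying by $e^{2\omega t}$, integrating and using Eq.~\eqref{planch}, we find $\int_0^\infty e^{2\omega t}w\,dt\le C$. By Cauchy--Schwarz, the integral in Eq.~\eqref{err} is then bounded independently of $t$ and $M$. This proves (b).
\end{proof}

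\section{Performance analysis}

A count of $O(m^M)$ equations implies efficiency only if the required order does not grow with $m$. The constants in Theorem~\ref{t1} depend on the system, so this needs a separate argument.

Consider resonators on a finite subset of $\mathbb Z^D$, each with at most $m_0$ modes, and with loss rates in a fixed interval $[\kappa_-,\kappa_+]$, $\kappa_->0$. The interaction $H_3$ acts within each resonator and has coefficients of modulus at most one. Nearest neighbors are coupled by terms of $H_2$ with coefficients at most $J$. The observable $O$ is a fixed polynomial in the displaced operators of fixed sites, and the initial state is the coherent state $|\alpha\rangle$. By Lemma~\ref{l2}, steady-state values do not depend on this choice of initial state.

\begin{theorem}\label{t2}
Fix $s>0$, and consider either of two regimes.

(A) Arbitrary hopping. Fix any $J$, $\delta>0$ and $p>0$. Let $\alpha$ be a stationary MFA solution that is stable with margin $\delta$. Suppose that some $\bar\alpha>0$ satisfies
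\[
|\alpha_\mu|\le\bar\alpha,\qquad g\bar\alpha\le p,\qquad g^2\bar\alpha\le\eta .
\]

(B) Arbitrary coupling and pump. Fix any driven resonator. Let the array consist of copies of it, with $\alpha=0$ and $J\le J_*$.

There are $\eta,J_*>0$, independent of the array size, such that the following holds. For every $\Delta\in(0,1)$ there is a set $\cI$ of at most $C\Delta^{-s}$ clusters with
\[
\sup_{t\ge0}|\langle O\rangle(t)-\langle O\rangle_\cI(t)|\le\Delta .
\]
Moreover $|\langle O\rangle(t)-\langle O\rangle(\infty)|\le Ce^{-ct}$. In regime (A), the closure of order $M\ge M_0$ has error at most $Ce^{-c\sqrt M}$ at all times. All constants are independent of the array size, and in regime (A) also of $g$ and $\alpha$.
\end{theorem}

For an OPO array, write $E/E_c=2g\bar\alpha/\kappa_a$. Regime (A) then requires $E/E_c\le1-\delta$ and a small value of $(g/\kappa_a)(E/E_c)$. It contains that whole range of pumps once $g/\kappa_a$ is below a size-independent constant, however large the pump photon number $\bar\alpha^2$ is. It also contains arbitrarily strong coupling at weak enough pump. Regime (B) includes arrays at and above threshold, in the weak-hopping setting of the numerical expansions of Ref.~\cite{weak}.

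\begin{proof}
Each cluster is given a local order $d_j$ at site $j$, a total $d=\sum_jd_j$ and a support $S=\{j:d_j>0\}$. We take $d_j=\sum_{\mu\in j}\Lambda_\mu$, except in case (A2) below. Put $\tau=2+2/s$. We construct a weight $\Phi$, diagonal in the clusters, such that on the complement of $\one$
\begin{equation}
\re(e^{\varsigma\Phi}\cL e^{-\varsigma\Phi})\le-\tfrac12\gamma_0\,d,\qquad\varsigma\in\{1,\tau\},\label{key}
\end{equation}
for a fixed $\gamma_0>0$. Unlike Eq.~\eqref{gL}, this has no additive constant. Parameters are chosen in the following sequence: $\varepsilon$ small, then $Z$ large, then $\eta$ or $J_*$ small. In Steps 1--4, constants that depend on $Z$ are written $C_Z$.

\emph{Step 1: the weight.} Let $\phi(n)=D\ln(1+\varepsilon n)$, and let $|j|$ be the $\ell^1$ norm. Define
\[
F(S)=\min\sum_{i=1}^{|S|}\phi(|j_i-j_{i-1}|),\qquad \Theta=\sum_{j\in\mathbb Z^D}e^{-2\phi(|j|)}<\infty ,
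\]
where $j_0=0$ and the minimum runs over orderings $j_1,j_2,\dots$ of $S$. Since $\phi$ is increasing and subadditive, $F$ increases with $S$. Adding a neighbor of a site of $S$ raises it by at most $2D\varepsilon$. Furthermore,
\begin{equation}
\sum_{|S|=n}e^{-2F(S)}\le\Theta^n,\qquad\sum_{j\notin S}e^{-2[F(S\cup j)-F(S)]}\le4^D\Theta\,(|S|+1).\label{F}
\end{equation}
The first bound follows by summing over paths. For the second, delete $j$ from an optimal path through $S\cup j$. If its two edges have lengths $n\le n'$, the edge that replaces them costs at most $\phi(2n')\le\phi(n')+D\ln2$. The saving is therefore at least $\phi(\operatorname{dist}(j,S\cup\{0\}))-D\ln2$. This also holds if $j$ is the last site, and summing over $j$ gives the bound.

Set $\Phi=F(S)+\sum_ju(d_j)$, where $u(0)=0$ and, for $n\ge1$,
\begin{equation}
u(n)=\begin{cases}\varepsilon\sum_{i=1}^n\left[\max\{\ln(Z/i),0\}+i^{-1/2}\right]&\text{in (A)},\\[2pt]
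\varepsilon\left[\ln Z+\sqrt{\max\{n,n_1\}}\right]&\text{in (B)}.\end{cases}
\end{equation}
The integer $n_1$ is fixed in Step 2. In both regimes $u$ is nondecreasing, and for $n\ge1$
\begin{equation}
u(n)\ge\varepsilon(\ln Z+\sqrt n),\qquad u(n)-u(n-1)\le C_Z/\sqrt n .\label{u}
\end{equation}

\emph{Step 2: on-site terms that preserve the support.} The on-site generator $\cL_j$ vanishes on $d_j=0$. We show that its compression to $d_j\ge1$ obeys
\begin{equation}
\re(e^{\varsigma u}\cL_je^{-\varsigma u})\le-\gamma_0d_j ,\label{site}
\end{equation}
with $\gamma_0$ independent of $\varepsilon$ and $Z$. Regime (A) has two cases.

(A1) If $\bar\alpha\ge1/4$, fix a small admissible $\beta$. It can be chosen uniformly, because $V_2$ is on-site, has coefficients $O(p)$ and satisfies Eq.~\eqref{stable}. Let $G_j$ be the noncubic part of $\cL_j$. The remainder $gT_j$ is an anti-Hermitian cubic with coefficients $O(g)=O(\sqrt\eta)$.

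(A2) If $\bar\alpha<1/4$, choose $e^{-\beta/2}=\sqrt{\bar\alpha}$ and $d_j=\sum_{\mu\in j}q_\mu\Lambda_\mu$. Let $G_j$ contain only the loss and the on-site part of $H_2$. The operators $\tilde V$ and $U$ have coefficients $O(g\bar\alpha e^{\beta/2})=O(\sqrt\eta)$, while $\gamma_\mu\ge3\kappa_-/8$. Hence $\beta$ is admissible for small $\eta$. The term $T_j$ is a sum of cubics in $\ell$ and in $r$ that conserve the charges $q_\mu$, and $\ell=\bar A+O(\sqrt{\bar\alpha})$, $r=A+O(\sqrt{\bar\alpha})$. Its leading part is therefore anti-Hermitian and commutes with $d_j$, so it drops out of Eq.~\eqref{site} for any $g$. The remainder consists of an anti-Hermitian cubic and the quadratic from $V_2$, both with coefficients $O(\sqrt\eta)$.

In both cases the remainder changes $d_j$ by a bounded amount. In the weighted Hermitian part, its cubic blocks of size $O(\sqrt\eta\,n^{3/2})$ acquire a hyperbolic sine of size $C_Z/\sqrt n$. Its quadratic blocks have size at most $C_Z\sqrt\eta\,n$. The remainder thus contributes at most $C_Z\sqrt\eta\,d_j$.

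The operator $G_j$ never raises $d_j$, and Lemma~\ref{l1} gives $\re G_j\le-\gamma d_j/2+C_0$ with uniform single-site constants. By Eq.~\eqref{avg}, this bound survives the weighting. On $d_j>n_0=\lceil4C_0/\gamma\rceil$ it is at most $-\gamma d_j/4$.

For the low orders, note that $V_1=0$ and $G_j\one=0$. The part $G_j^0$ that preserves $d_j$ is therefore the second quantization of a one-particle matrix, and so is $\re G_j^0+\gamma d_j/2$. The latter is at most $C_0$ at every order, so its matrix has no positive eigenvalue. Hence $\re G_j^0\le-\gamma d_j/2$. Each of the finitely many off-diagonal blocks that touch orders $1,\dots,n_0$ is multiplied by at most $[(n_0+1)/Z]^\varepsilon$. Large $Z$ and then small $\eta$ give Eq.~\eqref{site} with $\gamma_0=\gamma/8$.

(B) Fix any $\beta$, and use the notation of the proof of Theorem~\ref{t1} for one resonator. Let $\Pi$ project onto orders $1,\dots,n_0$, with $n_0$ as above. For large $M$ define
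\[
u_*(n)=\theta\sqrt{\min\{n,M\}},\qquad \lambda=2C_0e^{2\theta\sqrt{n_0}},\qquad Q_0=\lambda\int_0^\infty e^{tL_M^\dagger}\Pi e^{tL_M}dt .
\]
Then $Q_0L_M+L_M^\dagger Q_0=-\lambda\Pi$, and $\|Q_0\|$ is bounded in $M$ by Eq.~\eqref{planch}. Extend $Q_0$ by zero to higher orders. For $v\perp\one$,
\begin{align*}
2\re(v,e^{2u_*}\cL_jv)&\le-\tfrac12\gamma(v,e^{2u_*}\Lambda v)+\lambda\|\Pi v\|^2,\\
2\re(v,Q_0\cL_jv)&\le-\lambda\|\Pi v\|^2+CM^{3/2}e^{-\theta\sqrt M}\|e^{u_*}v\|^2 .
\end{align*}
The first line follows from Eq.~\eqref{gL}. The last term of the second comes from orders $M+1$ and $M+2$ of $v$. Fix $M=n_1$ so large that the sum is at most $-\gamma(v,\Lambda v)/4$.

Let $\Gamma_j=e^{-\theta\sqrt{n_1}}(e^{2u_*}+Q_0)^{1/2}$ on $d_j\ge1$, and $\Gamma_j\one=\one$. This invertible map is the identity outside orders $1,\dots,n_1$, so $\re(\Gamma_j\cL_j\Gamma_j^{-1})\le-2\gamma_0d_j$ on $d_j\ge1$ for some $\gamma_0>0$. The conjugated operator changes $d_j$ by a bounded amount and has blocks $O(n^{3/2})$. The weight multiplies them by $1+O(\tau\varepsilon/\sqrt n)$, independently of $Z$. Small $\varepsilon$ therefore gives Eq.~\eqref{site} for this operator.

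For the rest of the proof in regime (B), including Eq.~\eqref{key}, we replace $\cL$ by $\Gamma\cL\Gamma^{-1}$ with $\Gamma=\bigotimes_j\Gamma_j$, and transform $O$ and the initial-state functional accordingly. Since $u$ is constant on $1,\dots,n_1$, the map $\Gamma$ commutes with $\Phi$. Closures defined by a cutoff on $\Phi$ thus give unchanged predictions.

\emph{Step 3: hopping.} By Eq.~\eqref{bog}, $i[a_\mu^\dagger a_\nu,\cdot\,]=i(\bar A_\mu^\dagger\bar A_\nu-A_\nu^\dagger A_\mu)$ when $q_\mu=q_\nu$. A bond $(j,k)$ connects each cluster to a bounded number of others. The two supports meet $\{j,k\}$ and agree elsewhere, so $F$ changes by at most $2D\varepsilon$. These two properties persist under $\Gamma$. In regime (B) the local orders change by bounded amounts, so the weighted matrix elements are at most $C_ZJ(d_j+d_k)$.

In regime (A), consider a move from $k$ to $j$. Let $n$ be the final $d_j$ and $n'$ the initial $d_k$. The matrix element is at most $J\sqrt{nn'}$. The increments $u(i)-u(i-1)$ are Lipschitz in $\ln i$ with constant $3\varepsilon/2$, and a move transfers one or two units. Hence $\Phi$ changes by an amount
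\[
|\Phi'-\Phi|\le\varepsilon\left(3|\ln(n/n')|+2+2D\right).
\]
The bond term is anti-Hermitian, so its weighted Hermitian part carries the factor $\sinh\varsigma(\Phi'-\Phi)$. For $\tau\varepsilon\le1/6$, convexity bounds this factor by $C\tau\varepsilon\max\{n/n',n'/n\}^{1/2}$. The resulting matrix elements are at most $C\tau\varepsilon J(d_j+d_k)$, with $C$ independent of $Z$.

A Hermitian matrix is bounded above by the diagonal matrix of its absolute row sums. All bonds together therefore contribute at most $\gamma_0d/4$, for small $\varepsilon$ in (A) and small $J_*$ in (B).

\emph{Step 4: on-site terms that remove a site.} The block of $\cL_j$ that ends in $d_j=0$ has norm at most a uniform constant $b_0$. The cubic term does not contribute to it, being anti-Hermitian and zero on $\one$. Let $v_S$ be the part of $v\perp\one$ with support $S$. By Eqs.~\eqref{F} and \eqref{u} and Cauchy--Schwarz, these blocks contribute at most
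\[
b_0Z^{-\varepsilon}\sum_{S\ne\emptyset}\sum_{j\notin S}e^{-[F(S\cup j)-F(S)]}\|v_S\|\|v_{S\cup j}\|\le b_0Z^{-\varepsilon}2^D\sqrt{2\Theta}\sum_S|S|\,\|v_S\|^2 .
\]
For large $Z$ this is at most $\gamma_0(v,dv)/4$. Steps 2--4 prove Eq.~\eqref{key}.

\emph{Step 5: reading out and counting.} The initial state is a product, so $|\Tr\rho(0)v_S|\le r_0^{|S|}\|v_S\|$. Here $r_0$ is a uniform bound on $\prod_{\mu\in j}(1-x_\mu^2)^{-1/2}$, multiplied by $\|\Gamma_j^{-1}\|$ in regime (B). Only single-site supports contribute to $(\one,\cL v)$. If $r_0^2Z^{-2\varepsilon}\Theta\le1/2$, Eqs.~\eqref{F} and \eqref{u} give
\begin{equation}
|\Tr\rho(0)v_\perp|\le\|e^\Phi v_\perp\|,\qquad|(\one,\cL v)|\le b_0\sqrt\Theta\,\|e^\Phi v_\perp\| .\label{read}
\end{equation}
Let $\cI_R$ be the set of clusters with $\Phi\le R$, and $P_R$ its projector. The number of single-site clusters of a given order grows polynomially, so the sum $\Theta'$ of $e^{-2\varepsilon\sqrt{d_j}}$ over them is finite. For large $Z$,
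\begin{equation}
|\cI_R|\le e^{2R}\sum_We^{-2\Phi(W)}\le e^{2R}\sum_{n\ge0}(Z^{-2\varepsilon}\Theta\Theta')^n\le2e^{2R}.\label{count}
\end{equation}

\emph{Step 6: the error.} Take $R$ so large that $O$ lies in the span of $\cI_R$. Let $f$ and $f'$ be the solutions \eqref{pred} for $\cI_R$ and for a finite set $\cI'\supset\cI_R$ with projector $P'$. In regime (B) we take $\cI'=\cI_{R'}$. Equation~\eqref{key} gives $\|e^{\tau\Phi}f_\perp(t)\|\le Ce^{-\gamma_0t/2}$. The difference $v=f'-f$ obeys
\[
\dot v=P'\cL P'v+(P'-P_R)\cL f,\qquad v(0)=0 .
\]
Only terms that increase $\Phi$ enter the source. This excludes the terms of Step 4, the on-site part of $H_2$ and the leading cubic of case (A2). The other terms, weighted with $e^{\tau\Phi}$, have absolute row and column sums at most $Cd^{3/2}$. On $\cI_R$ we have $d\le(R/\varepsilon)^2$ by Eq.~\eqref{u}, and outside $\cI_R$ we have $\Phi>R$. The Schur test gives
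\[
\|e^\Phi(P'-P_R)\cL f\|\le C(1+R)^3e^{-(\tau-1)R}e^{-\gamma_0t/2}\le Ce^{-2R/s}e^{-\gamma_0t/2}.
\]
Equation~\eqref{key} with $\varsigma=1$ now gives $\|e^\Phi v_\perp(t)\|\le Ce^{-2R/s}\,te^{-\gamma_0t/2}$. The component of $v$ along $\one$ is $\int_0^t(\one,\cL v)\,dt'$. Equation~\eqref{read} therefore yields
\begin{equation}
\sup_{t\ge0}|\langle O\rangle_{\cI'}(t)-\langle O\rangle_{\cI_R}(t)|\le Ce^{-2R/s}.\label{cauchy}
\end{equation}
Let $\cI'$ increase to all clusters at fixed array and time. By Eq.~\eqref{exhaust}, the same bound holds with the exact $\langle O\rangle$ in place of $\langle O\rangle_{\cI'}$. Together with Eq.~\eqref{count}, this gives accuracy $\Delta$ with $O(\Delta^{-s})$ clusters.

In regime (A), the clusters of order at most $M$ include $\cI_R$ for $R=\varepsilon\sqrt M$. Equation~\eqref{cauchy} and the triangle inequality give the error $Ce^{-2\varepsilon\sqrt M/s}$. Finally, Eqs.~\eqref{key} and \eqref{read} give $|\langle O\rangle_{\cI_R}(t')-\langle O\rangle_{\cI_R}(t)|\le Ce^{-\gamma_0t/2}$ for $t'\ge t$, uniformly in $R$. Letting $R\to\infty$ proves the relaxation bound.
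\end{proof}

\section{Conclusion}

Closing the cluster hierarchy with respect to a thermal state of the Manley--Rowe invariant keeps three-wave mixing anti-Hermitian after truncation. The resulting equations are linear and have the same variables as the QCE of Ref.~\cite{huang}. They converge for every coupling and pump, uniformly in time. For arrays in regimes (A) and (B), a prescribed accuracy is guaranteed with a number of equations that is independent of the number of modes, and single-photon loss is the only dissipation needed.

The results are analytical, and no numerical comparison has been made. The cumulant closure may well be more accurate at low order, and its convergence is not settled here. The constants $\eta$ and $J_*$ have not been evaluated, and the values given by the proof are likely to be small. Size-independent bounds remain open for strongly coupled arrays above threshold and for all-to-all three-wave mixing, where only Theorem~\ref{t1} applies.

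\end{document}
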